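\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\capa}{\operatorname{cap}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}[section]

\title{Monotone Feedback Rings, Local Noise Tradeoffs, and the Suppression Capacity of Regulatory Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan, Hilfinger, Vinnicombe, and Paulsson conjectured that species which decay
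linearly and regulate one another's production cannot all be sub-Poissonian,
and that in a feedback ring, suppressing the noise of one species raises the
noise of \emph{every} other. The first statement is now a theorem for unit
births. We prove the second for rings of any length with arbitrary monotone
rate functions, as part of a general description of how topology limits noise
suppression.

Our first result is a local tradeoff. We call a set $S$ of species balanced if
it satisfies a parity condition on the signed interaction graph, and we prove
that the Fano factors $F_{X_i}$ and lifetimes $\tau_i$ then obey
\[
\sum_{i\in S}\frac{F_{X_i}-1}{\tau_i}\ge0 .
\]
The known global tradeoff and the known termwise bound for structurally
balanced networks are the two extreme cases. In a monotone ring the inequality
holds for every pair of species. It remains valid in a fluctuating environment,
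and it extends to geometric bursts under a lower bound on the mean abundances.

Our second result is a classification. When an environment is allowed, we
determine for every signed graph exactly which sets of species can be
sub-Poissonian together. A strongly connected component with $n$ species has a
capacity equal to $0$, $1$, $n-2$, or $n-1$, which can be read from its cycles.
A set exceeding a capacity cannot be sub-Poissonian. On every other set, all
Fano factors can be made arbitrarily small at once.
\end{abstract}

\section{Introduction}

A molecular species that is made one molecule at a time at a constant rate, and
whose molecules decay independently, has a Poisson stationary law. Its Fano
factor $F_X=\Var(X)/\E[X]$ is therefore $1$. Feedback through other species can
bring this number below $1$, but those species fluctuate as well. A basic design
question is which species of a given network can be made sub-Poissonian at the
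same time.

Yan, Hilfinger, Vinnicombe, and Paulsson \cite{Yan} proposed two answers, for
networks with linear degradation and no direct self-regulation. In an arbitrary
network, suppression of one species should be paid for by at least one other.
In a ring $X_1\to X_2\to\cdots\to X_N\to X_1$, it should be paid for by all the
others, so that at most one species is sub-Poissonian. We call the second
statement the \emph{ring conjecture}.

The first conjecture is now well understood. For unit births, Ripsman, Kell,
and Hilfinger \cite{RKH} used stationary information flows to derive
\begin{equation}\label{eq:global}
\sum_{i=1}^N\frac{F_{X_i}-1}{\tau_i}\ge0,
\end{equation}
where $\tau_i$ is the lifetime of species $i$. Anderson \cite{And1} made their
argument rigorous. He also proved that $F_{X_i}\ge1$ for all $i$ when the signed
interaction graph is structurally balanced, that is, has no negative cycle even
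after orientations are ignored. In \cite{And2} he extended these results to
geometric bursts and to general bursts, respectively, and showed that the first
conjecture can fail for nongeometric bursts.

These theorems give only the single global inequality once a network contains
negative feedback, which is the case in which suppression can occur. For a
negative ring of a hundred species, they allow ninety-nine to be
sub-Poissonian. The difficulty is that information flows cancel when summed over
the whole ring, and there is no such identity for part of it. The ring
conjecture, together with the broader problem of bringing topology into the
bounds, is posed as open in \cite{RKH}.

Our first contribution is a tradeoff for subsets of species
(Theorem~\ref{thm:main}). Place a token on each vertex of a set $S$, and move
the tokens along directed edges, never two on one vertex, until they occupy $S$
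again. Multiply the signs of the edges used by the sign of the resulting
permutation. If this product is always $+1$, then \eqref{eq:global} holds with
the sum restricted to $S$. When $S$ is the whole network no token can move, and
we recover \eqref{eq:global}. With one token, we find that sub-Poissonian noise
requires a negative \emph{directed} cycle, which strengthens the termwise bound
of \cite{And1}. Two tokens on a negative ring can trade places only by
traversing the ring between them, and the two minus signs cancel. It follows
that in every ring of monotone interactions
\[
\frac{F_{X_i}-1}{\tau_i}+\frac{F_{X_j}-1}{\tau_j}\ge0
\qquad\text{for all }i\ne j .
\]
This proves the ring conjecture for unit births and arbitrary activators and
repressors, including Hill functions of any steepness. Theorem~\ref{thm:burst}
gives a version for geometric bursts.

Our second contribution is a converse (Theorem~\ref{thm:class}). The local
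tradeoff continues to hold when the rates are modulated by an external
environment, such as the cell cycle. In that setting we show that it is the
only obstruction to simultaneous suppression, and we solve the resulting
combinatorial problem for all signed graphs. The converse uses a periodic
environment, and we do not know whether a constant one always suffices. We also
make no claim about nonmonotone rings in a constant environment.

In place of information flows, the proof uses an exponential inequality, which
we obtain by extending a Feynman--Kac operator to differential forms on the
lattice. Several ingredients have precedents. Extensions of diffusion
generators to forms are familiar from supersymmetry \cite{Witten,TK}, and the
one-dimensional lattice version is the intertwining relation for birth--death
processes \cite{CJ}. Positivity on exterior powers is known in the deterministic
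theory of monotone cyclic feedback systems and $k$-positive systems
\cite{MS,MN,WM}. Our parity condition is a directed version of the balance of
exterior powers of signed graphs, classified in the undirected case by Mallory,
Raz, Tamon, and Zaslavsky \cite{MRTZ}. The exponential inequality is in the
spirit of fluctuation relations under feedback control \cite{SU,MR}. Apart from
textbook facts, the proofs below are self-contained.

Section~\ref{sec:model} gives the model and the two main theorems.
Section~\ref{sec:prelim} contains the moment identities and the combinatorics.
Sections~\ref{sec:proof1} and~\ref{sec:proof2} prove the two theorems, and
Section~\ref{sec:burst} treats bursts.

\section{The model: hypotheses, balanced sets, and main theorems}
\label{sec:model}

\subsection{Unit-birth networks in an environment}

Fix lifetimes $\tau_1,\dots,\tau_N>0$ and a finite set $\mathcal Z$ of
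environmental states. For each $i$, let
$f_i:\Z_{\ge0}^N\times\mathcal Z\to[0,\infty)$ be a birth rate that \emph{does
not depend on $x_i$}. For $z\in\mathcal Z$, define
\begin{equation}\label{eq:generator}
(L_z\varphi)(x)=\sum_{i=1}^N f_i(x,z)\big(\varphi(x+e_i)-\varphi(x)\big)
+\sum_{i=1}^N\frac{x_i}{\tau_i}\big(\varphi(x-e_i)-\varphi(x)\big).
\end{equation}
The environment is a right-continuous $\mathcal Z$-valued process $Z$ with
finitely many jumps in bounded time intervals. It need not be Markov. Given
$X(0)$ and the entire path of $Z$, the process $X$ is the time-inhomogeneous
Markov chain with generator $L_{Z(t)}$. When $\mathcal Z$ has one element, this
is the model of \cite{RKH,And1}.

\begin{assumption}[Standing hypotheses]\label{ass:standing}
The process $X$ is nonexplosive, the law of $(X(t),Z(t))$ does not depend on
$t$, and $m_i:=\E[X_i]\in(0,\infty)$ for each $i$.
\end{assumption}

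These conditions follow from the standing hypotheses of \cite{And1}. We impose
no growth condition on the rates, and we allow $F_{X_i}=\Var(X_i)/m_i$ to be
$+\infty$.

A \emph{signed graph} $G$ on $\{1,\dots,N\}$ is a set of triples $a=(j,i,s)$
with $j\ne i$ and $s\in\{-1,1\}$. Such a triple is an edge from $j$ to $i$ with
sign $s$. The network is \emph{compatible} with $G$ if
\[
s\big(f_i(x+e_j,z)-f_i(x,z)\big)>0\ \text{ for some }x,z
\quad\Longrightarrow\quad (j,i,s)\in G .
\]
An interaction without a fixed sign is thus recorded by two parallel edges, and
every network is compatible with some signed graph. From now on, a \emph{cycle}
is a simple directed cycle, its sign is the product of its edge signs, and a
\emph{strong component} is a strongly connected component of $G$.

\subsection{Balanced sets and the local tradeoff}

\begin{definition}[Balanced set]\label{def:balanced}
Place one token on each vertex of a nonempty set $S$. A \emph{move} carries a
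token along an edge of $G$ to an unoccupied vertex. A \emph{tour} of $S$ is a
finite sequence of moves after which the occupied set is again $S$. Its
\emph{sign} is the product of the signs of the edges used, with multiplicity,
times the sign of the permutation of $S$ carried out by the tokens. The set $S$
is \emph{balanced} if all of its tours have sign $+1$.
\end{definition}

\begin{theorem}[Local noise tradeoff]\label{thm:main}
Consider a network that is compatible with $G$ and satisfies
Assumption~\ref{ass:standing}. For every balanced set $S$,
\begin{equation}\label{eq:local}
\sum_{i\in S}\frac{F_{X_i}-1}{\tau_i}\ge0 .
\end{equation}
\end{theorem}

\begin{corollary}[The ring conjecture for monotone regulation]\label{cor:ring}
Let $N\ge2$ and let Assumption~\ref{ass:standing} hold. Suppose that each $f_i$
depends on $x$ only through $x_{i-1}$, with indices modulo $N$, and is either
nondecreasing for all $z$ or nonincreasing for all $z$. Then
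\[
\frac{F_{X_i}-1}{\tau_i}+\frac{F_{X_j}-1}{\tau_j}\ge0
\qquad\text{for all }i\ne j .
\]
In particular, if $F_{X_i}<1$, then $F_{X_j}>1$ for every $j\ne i$.
\end{corollary}

\begin{corollary}[Tradeoffs within a strong component]\label{cor:components}
In the setting of Theorem~\ref{thm:main}, let $C$ be a strong component.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Inequality \eqref{eq:local} holds for $S=C$.
\item If $C$ contains no negative cycle, then $F_{X_i}\ge1$ for all $i\in C$.
\item If every cycle in $C$ has an even number of positive edges, then
\eqref{eq:local} holds for $S=C\setminus\{j\}$, for each $j\in C$.
\end{enumerate}
\end{corollary}

By (1) and (3), in a network built entirely from repressors, one sub-Poissonian
species forces at least two super-Poissonian ones.

\subsection{Suppression capacity and the classification theorem}

We call a strong component with $n\ge3$ vertices a \emph{negative ring} if its
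vertices can be labeled $1,\dots,n$ modulo $n$, and signs with
$s_1\cdots s_n=-1$ can be chosen, so that its internal edges are all of the
edges $(l,l+1,s_l)$ and possibly some of the reversed edges $(l+1,l,s_l)$.

\begin{definition}[Capacity]
The capacity of a strong component $C$ with $n$ vertices is given by the first
applicable line of
\[
\capa(C)=
\begin{cases}
0 & \text{if $C$ contains no negative cycle},\\
1 & \text{if $C$ is a negative ring},\\
n-2 & \text{if every cycle in $C$ has an even number of positive edges},\\
n-1 & \text{otherwise}.
\end{cases}
\]
\end{definition}

\begin{theorem}[Classification of suppressible sets]\label{thm:class}
For a signed graph $G$ and a set $S$ of vertices, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some network that is compatible with $G$ and satisfies
Assumption~\ref{ass:standing} has $F_{X_i}<1$ for all $i\in S$.
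\item For every $\varepsilon>0$, some such network has $F_{X_i}<\varepsilon$
for all $i\in S$.
\item $|S\cap C|\le\capa(C)$ for every strong component $C$.
\end{enumerate}
In \textup{(2)}, the birth rates can be taken bounded and bounded away from
zero, and the environment periodic with a uniformly distributed phase.
\end{theorem}

\begin{example}[Three species]
The incoherent feedforward loop is not structurally balanced. It has no directed
cycle, however, so none of its species can be sub-Poissonian. The repressilator,
in which three species repress one another cyclically, has capacity $1$. Adding
further repressions does not change this. Adding one activation directed against
the ring raises the capacity to $2$.\hfill$\triangle$
\end{example}

\section{Stationary identities and the combinatorics of balance}
\label{sec:prelim}

\subsection{The Fano--covariance identity}

Set
\begin{equation}\label{eq:V}
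V_i(x,z):=\frac{1}{m_i}\Big(f_i(x,z)-\frac{m_i}{\tau_i}\Big)(x_i-m_i).
\end{equation}
The next identity is standard \cite{RKH,And1}. We include a proof that uses
only Assumption~\ref{ass:standing}.

\begin{lemma}[Stationary moments]\label{lem:moments}
We have $\E[f_i(X,Z)]=m_i/\tau_i$. If $F_{X_i}<\infty$, then $V_i(X,Z)$ is
integrable and $\E[V_i(X,Z)]=(F_{X_i}-1)/\tau_i$.
\end{lemma}

\begin{proof}
During $[0,t]$, the numbers of jumps of $X_i$ from $n$ to $n+1$ and from $n+1$
to $n$ differ by at most one. Taking expectations, dividing by $t$, and letting
$t\to\infty$ gives
\[
\E\big[f_i\one_{\{X_i=n\}}\big]=\frac{n+1}{\tau_i}\,\Prob(X_i=n+1).
\]
Summing over $n$ with weights $1$ and $n$ gives $\E[f_i]=m_i/\tau_i$ and
$\E[f_iX_i]=\E[X_i(X_i-1)]/\tau_i$. When the latter is finite,
$\E[V_i]=\Cov(f_i,X_i)/m_i=(\Var(X_i)-m_i)/(\tau_im_i)$.
\end{proof}

\subsection{Tours and the exterior algebra}

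Let $\Lambda$ be the exterior algebra of $\R^N$, with the orthonormal basis
$e_T=e_{i_1}\wedge\cdots\wedge e_{i_k}$, where $T=\{i_1<\dots<i_k\}$. Let
$\theta_i$ be exterior multiplication by $e_i$ on the left, and let
$\theta_i^*$ be its adjoint. Then
\begin{equation}\label{eq:CAR}
\theta_i\theta_j+\theta_j\theta_i=0,
\qquad
\theta_i^*\theta_j+\theta_j\theta_i^*=\one_{\{i=j\}},
\qquad
\theta_i\theta_i^*e_T=\one_{\{i\in T\}}e_T .
\end{equation}
For an edge $a=(j,i,s)$, put $\Theta_a:=s\,\theta_i\theta_j^*$. If $j\in T$ and
$i\notin T$, this operator replaces the factor $e_j$ of $e_T$ by $se_i$, in the
same position. Otherwise it annihilates $e_T$. Hence
\begin{equation}\label{eq:toursign}
\langle\Theta_{a_p}\cdots\Theta_{a_1}e_S,e_S\rangle=
\begin{cases}
\text{the sign of the tour} & \text{if $a_1,\dots,a_p$ is a tour of $S$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
During a tour each vertex is entered as often as it is left. The edges used
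therefore decompose into cycles, and no token leaves its strong component.

\begin{lemma}[Balance depends only on size]\label{lem:size}
Let $T,T'$ be subsets of a strong component $C$ with $|T|=|T'|\ge1$. Some
sequence of moves within $C$ leads from $T$ to $T'$. Moreover, $T$ is balanced
if and only if $T'$ is.
\end{lemma}

\begin{proof}
Take $j\in T\setminus T'$, $i\in T'\setminus T$, and a simple directed path from
$j$ to $i$. Move the last token on the path to $i$, then move the preceding
token to the former position of the last, and so on. The net effect is to
replace $j$ by $i$ in $T$. Repeating this proves the first claim.

Now suppose $T$ has a negative tour. We may go from $T'$ to $T$ and back, either
with or without this tour in between. By \eqref{eq:toursign}, the two resulting
tours of $T'$ have opposite signs.
\end{proof}

We may therefore speak of a \emph{size} $k$ being balanced in $C$. The next
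proposition is a directed counterpart of \cite[Theorem~1]{MRTZ}.

\begin{proposition}[Balanced sizes]\label{prop:sizes}
Let $C$ be a strong component with $n$ vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Size $n$ is balanced. Size $1$ is balanced if and only if $C$ has no
negative cycle.
\item For $n\ge2$, size $n-1$ is balanced if and only if every cycle in $C$ has
an even number of positive edges.
\item If $C$ is a negative ring, then size $2$ is balanced.
\item If $C$ has a negative cycle and some size $k$ with $2\le k\le n-2$ is
balanced, then $C$ is a negative ring.
\end{enumerate}
Consequently, the smallest balanced size is $\capa(C)+1$.
\end{proposition}

\begin{proof}
(a) If all of $C$ is occupied, no move within $C$ is possible. The tours of a
single token are the closed directed walks, and these decompose into cycles.

(b) The vector $\theta_i^*e_C$ represents the configuration with a vacancy at
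$i$. For an edge $a=(j,i,s)$ in $C$, \eqref{eq:CAR} gives
$\Theta_a\theta_i^*e_C=-s\,\theta_j^*e_C$. In a tour, the vacancy traverses an
arbitrary closed walk backwards. The sign of the tour is the product of $-s$
over that walk, which is $-1$ raised to the number of positive edges.

(c) Put $\tilde e_l=s_1\cdots s_{l-1}e_l$ for $1\le l\le n$. For $l<n$, a move
between $l$ and $l+1$ replaces $\tilde e_l$ by $\tilde e_{l+1}$ or conversely. A
move between $n$ and $1$ replaces $\tilde e_n$ by $-\tilde e_1$ or conversely,
so it exchanges $\tilde e_p\wedge\tilde e_n$ with $\tilde e_1\wedge\tilde e_p$.
Thus every move sends an element of the basis
$\{\tilde e_p\wedge\tilde e_q:p<q\}$ to another element of that basis, and every
tour is positive.

(d) Suppose a cycle of length $\ell$ and sign $s$ carries $j$ tokens, where
$1\le j\le\ell-1$. Since the cycle has a vacancy, each of its tokens can be
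advanced to the initial position of the next. This tour uses each edge of the
cycle once and has sign $(-1)^{j-1}s$. By Lemma~\ref{lem:size}, the $k$ tokens
may be placed anywhere in $C$. Hence
\[
s=(-1)^{j-1}\qquad\text{whenever}\qquad
\max(1,k-n+\ell)\le j\le\min(k,\ell-1).
\]
If $3\le\ell\le n-1$, this range contains two consecutive integers, so there are
no cycles of such lengths. Cycles of length $2$ are positive, and all cycles of
length $n$ have the same sign. The given negative cycle therefore has length
$n$. Any other edge of $C$, together with an arc of this cycle, forms a cycle of
length $2$ or $n$. In the first case it reverses an edge of the ring and has the
same sign. In the second case it is parallel to an edge of the ring and has the
opposite sign, which would give cycles of length $n$ with both signs. So $C$ is
a negative ring.

The last assertion follows by going through the four lines in the definition of
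$\capa(C)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:ring} and~\ref{cor:components},
given Theorem~\ref{thm:main}]
Corollary~\ref{cor:components} follows from parts (a) and (b). The network in
Corollary~\ref{cor:ring} is compatible with a graph consisting of one cycle. If
that cycle is positive, then $F_{X_i}\ge1$ for all $i$. If it is negative, every
pair is balanced, by part (a) when $N=2$ and by part (c) when $N\ge3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

\subsection{An exponential inequality and proof outline}

Fix a balanced set $S$, and write $x=(x_S,x_{S^c})$. Let $\nu_i$ be the Poisson
mass function with mean $m_i$, extended by zero to the negative integers, and
set
\[
\nu(x):=\prod_{i\in S}\nu_i(x_i),
\qquad
V:=\sum_{i\in S}V_i .
\]

\begin{proposition}[Exponential inequality]\label{prop:exp}
Fix a path $z(\cdot)$ of the environment. Let $\E_x$ denote expectation for the
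chain with generator $L_{z(\cdot)}$ started at $x$, with paths that explode by
time $t$ discarded. For all $t\ge0$ and all $x_{S^c}$,
\begin{equation}\label{eq:exp}
\sum_{x_S\in\Z_{\ge0}^S}\nu(x)\,
\E_x\Big[\exp\Big(-\int_0^tV(X(r),z(r))\,dr\Big)\Big]\le1 .
\end{equation}
\end{proposition}

Theorem~\ref{thm:main} is a short consequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $F_{X_i}<\infty$ for all $i\in S$. Each term in
\eqref{eq:exp} is at most $1$. Averaging this bound over $X(0)$ and the path of
$Z$ gives
\[
\E\Big[\nu(X(0))\exp\Big(-\int_0^tV(X(r),Z(r))\,dr\Big)\Big]\le1 .
\]
The variable $\log\nu(X(0))$ is integrable, because $|\log\nu_i(n)|=O(1+n^2)$.
By Jensen's inequality and stationarity,
$t\,\E[V(X,Z)]\ge\E[\log\nu(X(0))]$. Dividing by $t$ and letting $t\to\infty$
gives $\E[V(X,Z)]\ge0$. By Lemma~\ref{lem:moments}, this is \eqref{eq:local}.
\end{proof}

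We prove Proposition~\ref{prop:exp} in four steps.
\begin{enumerate}
\item We write $L_z-V$, after truncation and conjugation by $\nu$, in terms of
difference operators.
\item We recognize the result as one diagonal block of an operator on
$|S|$-forms.
\item We show that the full evolution conserves the sum of the
$e_S$-coefficient over $x_S$.
\item We use balance to show that discarding the off-diagonal blocks can only
decrease this coefficient.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:exp}}

\subsubsection{Step 1: Factorization of the Feynman--Kac operator}

Fix $M\ge1$, and put $\Delta=\{0,\dots,M-1\}^N$ and $[n]=\min(\max(n,0),M)$.
Replace $f_i(x,z)$ by $f_i(([x_1],\dots,[x_N]),z)$. The new rates are bounded,
are defined on all of $\Z^N$, are compatible with $G$, and agree with the old
rates on $\Delta$. We usually omit $z$ from the notation.

Let $\mathcal B$ be the Banach space of functions $\varphi:\Z^N\to\R$ with
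\[
\|\varphi\|:=\sum_{x_S\in\Z^S}\ \sup_{x_{S^c}}|\varphi(x)|<\infty .
\]
It contains $\nu$. Multiplications by bounded functions are bounded operators on
$\mathcal B$, as are the shifts $(\sigma_j\varphi)(x)=\varphi(x+e_j)$ and their
inverses. Put $\nabla_j=\sigma_j-I$. An operator is \emph{positive} if it
preserves nonnegative functions, and \emph{quasi-positive} if it becomes
positive after a multiple of $I$ is added. A bounded quasi-positive operator
generates a positive semigroup.

Define
\begin{equation}\label{eq:R}
R_i:=f_i\,U_i-v_i(x_i)\,\sigma_i^{-1},
\end{equation}
where $U_i$ is multiplication by $u_i(x_i)$ and
\[
\begin{aligned}
u_i(n)&=1, & v_i(n)&=[n]/\tau_i &&\text{if } i\notin S,\\
u_i(n)&=[n]/m_i,\quad & v_i(n)&=(m_i/\tau_i)\one_{\{n\ge1\}}\quad
&&\text{if } i\in S.
\end{aligned}
\]
For $T\subseteq\{1,\dots,N\}$, let
\[
A_T:=\sum_{i\in T}\nabla_iR_i+\sum_{i\notin T}R_i\nabla_i .
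\]
The remaining steps use only the following three properties.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item The function $v_i$ is bounded, and $U_i$ is a bounded positive operator
that acts on the variable $x_i$ alone.
\item The operators $R_i\nabla_i$ and $\nabla_iR_i$ are quasi-positive.
\item For $x,y\in\Delta$, the matrix entries satisfy
$A_S(x,y)\,\nu(y)/\nu(x)=(L_z-V)(x,y)$.
\end{enumerate}
Property (P1) is clear. Since $f_i$ does not depend on $x_i$,
\begin{align}
(R_i\nabla_i\varphi)(x)
&=f_iu_i(x_i)\big(\varphi(x+e_i)-\varphi(x)\big)
+v_i(x_i)\big(\varphi(x-e_i)-\varphi(x)\big),\label{eq:RD}\\
(\nabla_iR_i\varphi)(x)
&=f_iu_i(x_i+1)\varphi(x+e_i)+v_i(x_i)\varphi(x-e_i)\notag\\
&\qquad-\big(f_iu_i(x_i)+v_i(x_i+1)\big)\varphi(x).\label{eq:DR}
\end{align}
This gives (P2). For $i\notin S$ and $x\in\Delta$, \eqref{eq:RD} is the $i$th
part of $L_z$. For $i\in S$ and $0\le n<M$, we have
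\[
u_i(n+1)\nu_i(n+1)=\nu_i(n),
\qquad
v_i(n)\nu_i(n-1)=\frac{n}{\tau_i}\nu_i(n).
\]
So conjugation by $\nu$ turns the off-diagonal entries of \eqref{eq:DR} into
$f_i$ and $x_i/\tau_i$. The diagonal entry is the negative of
\[
\frac{f_ix_i}{m_i}+\frac{m_i}{\tau_i}=f_i+\frac{x_i}{\tau_i}+V_i .
\]
This proves (P3).

\subsubsection{Step 2: Extension to differential forms}

A \emph{form} is an element $\omega=\sum_T\omega_Te_T$ of
$\mathcal B\otimes\Lambda$. Define bounded operators on forms by
\[
d:=\sum_j\nabla_j\otimes\theta_j,
\qquad
\iota:=\sum_iR_i\otimes\theta_i^*,
\qquad
\mathcal L:=d\iota+\iota d .
\]
The operator $d$ does not depend on $z$. Since the $\nabla_j$ commute and the
$\theta_j$ anticommute, $d^2=0$. It follows that
$d\mathcal L=d\iota d=\mathcal Ld$. By \eqref{eq:CAR},
\[
\mathcal L=
\underbrace{\sum_i\big(\nabla_iR_i\otimes\theta_i\theta_i^*
+R_i\nabla_i\otimes\theta_i^*\theta_i\big)}_{=:\ \mathcal A}
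+\underbrace{\sum_{i\ne j}(\nabla_jR_i-R_i\nabla_j)
\otimes\theta_j\theta_i^*}_{=:\ \mathcal H}.
\]
The first part is block diagonal, with
$\mathcal A(\varphi\,e_T)=(A_T\varphi)e_T$. For $j\ne i$, the only part of $R_i$
that can fail to commute with $\sigma_j$ is the factor $f_i$. Hence
\[
\nabla_jR_i-R_i\nabla_j=(\nabla_jf_i)\,\sigma_jU_i .
\]
Write $\nabla_jf_i=\sum_{s=\pm1}s\,(s\nabla_jf_i)_+$, where $(\cdot)_+$ is the
positive part. By compatibility, the term with sign $s$ vanishes unless
$(j,i,s)\in G$. Therefore
\begin{equation}\label{eq:H}
\mathcal H=\sum_{a\in G}H_a\otimes\Theta_a^*,
\qquad
H_{(j,i,s)}:=(s\nabla_jf_i)_+\,\sigma_jU_i,
\end{equation}
and each $H_a$ is a positive operator.

\subsubsection{Step 3: A conservation law}

Let $\omega(r)$, $0\le r\le t$, solve
\[
\dot\omega(r)=\mathcal L_{z(t-r)}\,\omega(r),
\qquad
\omega(0)=\nu\,e_S .
\]
This is a linear equation with bounded, piecewise constant coefficients. We have
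$d\omega(0)=0$, because $\nabla_j\nu=0$ for $j\notin S$ and $\theta_je_S=0$ for
$j\in S$. Since $d$ commutes with every $\mathcal L_z$, it follows that
$d\omega(r)=0$ for all $r$. Thus $\dot\omega=d(\iota\omega)$.

The $e_S$-coefficient of $d(\iota\omega)$ has the form
$\sum_{j\in S}\nabla_j\eta_j$ with $\eta_j\in\mathcal B$. Each term sums to zero
over $x_S\in\Z^S$. Summation over $x_S$ at a fixed $x_{S^c}$ is a bounded
functional on $\mathcal B$, so
\begin{equation}\label{eq:conservation}
\sum_{x_S\in\Z^S}\omega_S(t,x)=\sum_{x_S\in\Z^S}\nu(x)=1
\qquad\text{for every }x_{S^c}.
\end{equation}

\subsubsection{Step 4: Positivity and conclusion}

Let $\mathcal P(r,r')$, $r\ge r'$, be the propagator of $\mathcal A_{z(t-r)}$.
It is block diagonal, and its blocks are positive by (P2). Iterating the
variation of constants formula gives the norm-convergent series
\[
\omega(t)=\sum_{p\ge0}\ \int_{t>r_1>\dots>r_p>0}
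\mathcal P(t,r_1)\,\mathcal H_{z(t-r_1)}\,\mathcal P(r_1,r_2)\cdots
\mathcal H_{z(t-r_p)}\,\mathcal P(r_p,0)\,\omega(0)\,dr_1\cdots dr_p .
\]
Insert \eqref{eq:H}. The $e_S$-coefficient of the integrand becomes a sum over
edge sequences $a_1,\dots,a_p$. Each summand is a product of positive operators
applied to $\nu$, multiplied by
\[
\langle\Theta_{a_1}^*\cdots\Theta_{a_p}^*e_S,e_S\rangle
=\langle\Theta_{a_p}\cdots\Theta_{a_1}e_S,e_S\rangle .
\]
Because $S$ is balanced, this number is $0$ or $1$ by \eqref{eq:toursign}.
Keeping only the term $p=0$, we obtain
\begin{equation}\label{eq:domination}
\omega_S(t,x)\ge\varphi(t,x)\ge0\qquad\text{for all }x\in\Z^N,
\end{equation}
where $\varphi$ solves $\dot\varphi=A_S\varphi$ with $\varphi(0)=\nu$, the
operator at time $r$ again being evaluated at $z(t-r)$.

On $\Delta$, set $\psi=\varphi/\nu$. Since $\varphi\ge0$ and $A_S$ is
quasi-positive, $A_S\varphi\ge A_S(\varphi\one_\Delta)$ on $\Delta$. By (P3),
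\[
\dot\psi(r)\ge(L-V)^{\Delta}_{z(t-r)}\,\psi(r),\qquad\psi(0)=1,
\]
where the superscript denotes the principal submatrix indexed by $\Delta$. This
finite matrix is quasi-positive, so $\psi$ dominates the solution of the
corresponding equation. The Feynman--Kac formula identifies that solution and
gives
\[
\psi(t,x)\ge\E_x\Big[\exp\Big(-\int_0^tV(X(r),z(r))\,dr\Big)
\one_{\{X(r)\in\Delta\text{ for all }r\le t\}}\Big],
\qquad x\in\Delta .
\]
Multiply by $\nu(x)$ and sum over those $x_S$ for which $x\in\Delta$. By
\eqref{eq:conservation} and \eqref{eq:domination}, the result is at most $1$.
Monotone convergence as $M\to\infty$ yields \eqref{eq:exp}.\qed

\section{Proof of Theorem~\ref{thm:class}}
\label{sec:proof2}

Clearly (2) implies (1). If (3) fails, then $S$ contains a balanced set by
Proposition~\ref{prop:sizes}, and Theorem~\ref{thm:main} rules out (1). For the
rest of this section we assume (3) and prove (2).

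The species in $S$ will be given long lifetimes. A periodic schedule of
interactions will transfer their fluctuations to the other species, where the
fluctuations decay quickly.

\subsection{A linear control lemma}

Let $P$ be the coordinate projection of $\R^N$ onto $\R^S$. For an edge
$a=(j,i,s)$, let $E_a=s\,e_ie_j^{\top}$. We call $I+tE_a=\exp(tE_a)$, with
$t\ge0$, a \emph{shear}.

\begin{lemma}[Annihilation by shears and projections]\label{lem:control}
Some finite product of shears and copies of $P$ is the zero matrix.
\end{lemma}

\begin{proof}
We use only edges inside strong components. All matrices are then block
diagonal, and it suffices to annihilate one block at a time. So we work in
$\R^C$ for a strong component $C$.

Let $J$ be a product of minimal rank $k$. Then $k\le|S\cap C|\le\capa(C)<|C|$.
Suppose that $k\ge1$. By Proposition~\ref{prop:sizes}, every $k$-subset of $C$
has a negative tour. Write $J=YW^{\top}$, where $Y$ and $W$ each have $k$
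linearly independent columns, and let $y,w\in\Lambda$ be the wedge products of
these columns. For a sequence of edges $a_1,\dots,a_p$, put
\[
\Sigma(t)=(I+tE_{a_p})\cdots(I+tE_{a_1}).
\]
The shear $I+tE_a$ acts on wedge products as $I+t\Theta_a$. Hence
\[
q(t):=\det\big(W^{\top}\Sigma(t)Y\big)
=\big\langle w,(I+t\Theta_{a_p})\cdots(I+t\Theta_{a_1})y\big\rangle .
\]
If $q(t)=0$ for some $t\ge0$, then $J\Sigma(t)J$ has rank less than $k$, a
contradiction. We now choose the edges so that this happens.

Pick $T,T'$ such that the coefficients $y_T$ and $w_{T'}$ are nonzero. By
Lemma~\ref{lem:size} and $k<|C|$, there is a sequence of moves $a_1,\dots,a_p$
from $T$ to $T'$ during which every vertex of $T$ is vacated at least once. The
operator $\Pi=\Theta_{a_p}\cdots\Theta_{a_1}$ sends $e_T$ to $\pm e_{T'}$. Either
sign can be arranged, by starting with a negative tour of $T$ if necessary.

If $T''\ne T$ is another $k$-set, choose $j\in T\setminus T''$. The first edge of
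the sequence that touches $j$ points out of $j$, and starting from $T''$ there
is no token there to move. Hence $\Pi e_{T''}=0$. The leading coefficient of $q$
is therefore $\langle w,\Pi y\rangle=\pm y_Tw_{T'}$, with the sign at our
disposal. The value $q(0)=\langle w,y\rangle$ does not depend on the edges.
Either it is zero, or we give the leading coefficient the opposite sign and
obtain a positive root.
\end{proof}

\subsection{Construction of the network}

We write $|\cdot|$ for the maximum norm on $\R^N$, and
$\|\xi\|_p=(\E|\xi|^p)^{1/p}$.

\subsubsection{Step 1: The schedule and the rates}

For $\gamma\in[0,1]$, let $\Gamma=\gamma P+(I-P)$, and consider
\begin{equation}\label{eq:linear}
\dot\zeta=(B(t)-\Gamma)\zeta .
\end{equation}
First take $\gamma=0$. Using $B=(t/h)E_a$ for a time $h\to0$ gives the shear
$I+tE_a$ in the limit. Using $B=0$ for a time $h\to\infty$ gives $P$. By
Lemma~\ref{lem:control} and continuity, there are $t_*>0$, $\gamma_0\in(0,1]$,
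and a step function $B$ on $[0,t_*)$ such that the time-$t_*$ map of
\eqref{eq:linear} has norm at most $1/2$ for all $\gamma\le\gamma_0$. Each value
of $B$ is zero or a positive multiple of some $E_a$. We fix this schedule and
call it a \emph{round}. The constants $c_0,c_1,c_2$ below depend only on $N$ and
the round.

Let $0<\gamma\le\gamma_0$. One \emph{period} consists of a rest phase of length
$t_0$, during which $B=0$, followed by $K\ge1$ rounds. We choose $t_0$ and $K$
later, and extend $B$ periodically. Set $\tau_i=1/\gamma$ for $i\in S$ and
$\tau_i=1$ otherwise. For a large parameter $\Omega$, let
$\chi(u)=\min(\max(u,-\Omega/2),\Omega/2)$, applied coordinatewise to vectors,
and define
\[
f_i(x,B):=\Omega+\chi\big((B(x-\Omega\tau))_i\big),
\qquad \tau=(\tau_1,\dots,\tau_N).
\]
The environmental states are the finitely many values of $B$. These rates lie in
$[\Omega/2,3\Omega/2]$ and are compatible with $G$, and $f_i$ does not depend on
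$x_i$.

The chain started at $0$ is dominated by one with constant birth rates
$3\Omega/2$. Sampled once per period it is irreducible, aperiodic, and tight, so
it converges to an invariant law. Start $X$ from that law. Then the law of
$X(t)$ is periodic in $t$, and $X_i(t)$ is stochastically dominated by a Poisson
variable with mean $3\Omega\tau_i/2$.

The centered process $\xi=X-\Omega\tau$ satisfies
\begin{equation}\label{eq:sde}
d\xi=\big(\chi(B(t)\xi)-\Gamma\xi\big)\,dt+d\mathcal M .
\end{equation}
Here $\mathcal M_i$ is a martingale with jumps of size one and predictable
quadratic variation $\int(f_i+X_i/\tau_i)\,dt$. This integrand has mean at most
$3\Omega$ and second moment $O(\Omega^2)$. By the inequalities of Doob and
Burkholder, the variable
$\mathcal M^*_{t,h}:=\sup_{0\le r\le h}|\mathcal M(t+r)-\mathcal M(t)|$ satisfies
\begin{equation}\label{eq:mart}
\|\mathcal M^*_{t,h}\|_2\le\sqrt{12N\Omega h},
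\qquad
\|\mathcal M^*_{t,h}\|_4=O(\sqrt\Omega)\quad\text{for fixed }h .
\end{equation}
Here and below, $O(\cdot)$ refers to $\Omega\to\infty$ with $\gamma$, $t_0$, and
$K$ fixed.

\subsubsection{Step 2: Saturation is negligible}

Consider \eqref{eq:sde} without the martingale, and call its solution $\zeta$.
There is $c_0>0$ such that, if $|\zeta|\le c_0\Omega$ at the start of a round,
then $|B\zeta|\le\Omega/2$ throughout the round. In that case $\zeta$ follows
\eqref{eq:linear}, and its norm is at least halved in this and each later round.
For any initial value, the bound $|\chi|\le\Omega/2$ shows that the $K$ rounds
together increase $|\zeta|$ by at most $\Omega/(2\gamma)$. So in all cases they
multiply $|\zeta|$ by at most $1+1/(2c_0\gamma)$. Choose $t_0$, depending on
$\gamma$ but not on $K$ or $\Omega$, so that
\[
e^{-\gamma t_0}\Big(1+\frac1{2c_0\gamma}\Big)\le\frac12 .
\]
Then a full period at least halves $|\zeta|$, whatever the initial value.

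The drift in \eqref{eq:sde} vanishes at $0$ and is Lipschitz uniformly in
$\Omega$. Compare $\xi$ with the solution $\zeta$ started at $\xi(0)$.
Gronwall's inequality, \eqref{eq:mart}, and periodicity give
$\|\xi(0)\|_4\le\frac12\|\xi(0)\|_4+O(\sqrt\Omega)$. This norm is finite, so it
is $O(\sqrt\Omega)$. Another application of Gronwall's inequality gives
$\sup_t\|\xi(t)\|_4=O(\sqrt\Omega)$. Since $|\chi(u)-u|\le2u^2/\Omega$, we
conclude that
\begin{equation}\label{eq:sat}
\sup_t\big\|\chi(B(t)\xi(t))-B(t)\xi(t)\big\|_2=O(1).
\end{equation}

\subsubsection{Step 3: The variance bound}

Let $\alpha(t)=\limsup_{\Omega\to\infty}\|\xi(t)\|_2/\sqrt\Omega$, with the limit
taken along integers. This is finite by Step 2. Put $t_l=t_0+lt_*$. By
\eqref{eq:mart} and \eqref{eq:sat}, comparison of \eqref{eq:sde} with the linear
equation \eqref{eq:linear} gives, for $0\le l<K$,
\[
\alpha(t_{l+1})\le\tfrac12\alpha(t_l)+c_1,
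\qquad
\alpha(t)\le c_1\big(\alpha(t_l)+1\big)\quad\text{for }t\in[t_l,t_{l+1}].
\]
During the rest phase,
$\xi(t)=e^{-\Gamma t}\xi(0)+\int_0^te^{-\Gamma(t-r)}d\mathcal M(r)$. After
enlarging $c_1$ if necessary, this gives
\[
\alpha(t)\le\alpha(0)+c_1\sqrt{t_0}\quad\text{for }t\in[0,t_0].
\]
It follows that $\alpha(t_l)\le2^{-l}\alpha(t_0)+2c_1$. Since
$\alpha(0)=\alpha(t_K)$, we also get $\alpha(t_0)\le4c_1+2c_1\sqrt{t_0}$, a bound
that does not involve $K$. The average of $\alpha^2$ over a period is therefore
at most $c_2+c(\gamma)/K$, where $c(\gamma)$ does not depend on $K$. Choose
$K\ge c(\gamma)$.

Finally, shift time by an independent phase that is uniform over one period.
The resulting pair $(X,Z)$ satisfies Assumption~\ref{ass:standing}, and
$\Var(X_i)$ is at most the average of $\|\xi(t)\|_2^2$ over a period. The uniform
bound of Step 2 and Fatou's lemma give
$\limsup_{\Omega}\Var(X_i)/\Omega\le c_2+1$. For $i\in S$,
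Lemma~\ref{lem:moments} gives $m_i\ge\Omega/(2\gamma)$. Hence
\[
\limsup_{\Omega\to\infty}F_{X_i}\le2\gamma(c_2+1)
\qquad\text{for all }i\in S .
\]
Since $c_2$ does not depend on $\gamma$, taking $\gamma$ small and then $\Omega$
large proves (2).\qed

\section{The local tradeoff for geometric bursts}
\label{sec:burst}

Suppose now that a production event of species $i$, which still occurs at rate
$f_i$, adds $k\ge1$ molecules with probability
$\beta_i(k)=(1-\rho_i)\rho_i^{k-1}$, where $0\le\rho_i<1$. The mean burst size
$\kappa_i=1/(1-\rho_i)$ is also the Fano factor in the absence of regulation.
Some restriction on the burst law is necessary, since the nongeometric
counterexample of \cite{And2} is a monotone ring of two species.

\begin{theorem}[Local tradeoff with bursts]\label{thm:burst}
Consider a network with geometric bursts that is compatible with $G$ and
satisfies Assumption~\ref{ass:standing}. If $S$ is balanced and
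$m_i\ge\kappa_i-1$ for all $i\in S$, then
\[
\sum_{i\in S}\frac{F_{X_i}-\kappa_i}{\kappa_i\tau_i}\ge0 .
\]
In particular, consider a monotone ring with $m_i\ge\kappa_i-1$ for all $i$. If
$F_{X_i}<\kappa_i$ for some $i$, then $F_{X_j}>\kappa_j$ for every $j\ne i$.
\end{theorem}

The condition on $m_i$ holds whenever there is on average at least one burst per
lifetime. For $S=\{1,\dots,N\}$ in a constant environment, the inequality is
proved in \cite{And2} without this condition. We do not know whether the
condition can be removed in general.

\begin{proof}
We adapt Section~\ref{sec:proof1}, and we omit the index $i$. Replace
\eqref{eq:V} by $(f-m/(\kappa\tau))(x-m)/m$. Counting crossings between
$\{X\le n\}$ and its complement, as in Lemma~\ref{lem:moments}, gives
\[
\E\big[f\rho^{\,n-X}\one_{\{X\le n\}}\big]=\frac{n+1}{\tau}\,\Prob(X=n+1).
\]
Summing with weights $1$ and $n$ gives $\kappa\tau\,\E[f]=m$ and
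$\kappa\tau\,\E[fX]=\E[X^2]-\kappa m$. The new potential therefore has mean
$(F_X-\kappa)/(\kappa\tau)$.

Replace the Poisson law by the negative binomial law with mean $m$ determined by
\[
(n+1)\nu(n+1)=\big(\rho n+(1-\rho)m\big)\nu(n).
\]
By induction, $y\,\nu(y)=m\sum_{n<y}\beta(y-n)\nu(n)$. We again have
$|\log\nu(n)|=O(1+n^2)$. It remains to choose $U$ and $v$ in \eqref{eq:R} so that
(P1)--(P3) hold.

For a species outside $S$, keep $v$ and take $U=\sum_{k\ge0}\rho^k\sigma^k$. Then
$U\nabla=\nabla U=\sum_{k\ge1}\beta(k)\sigma^k-I$, which is the generator of the
bursts at unit rate.

For a species in $S$, set $q(n,y)=\beta(y-n)\nu(n)/\nu(y)$ if $0\le n<y\le M$,
and $q(n,y)=0$ otherwise. For $y\ge n$, let $Q(n,y)=\sum_{n'<n}q(n',y)$. Define
\[
(U\varphi)(n)=\sum_{y\ge n}Q(n,y)\varphi(y),
\qquad
v(n)=\frac{\rho([n]-1)+(1-\rho)m}{\tau}\,\one_{\{n\ge1\}} .
\]
Property (P1) holds, and
\begin{align*}
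(\nabla U\varphi)(n)&=\sum_{y>n}q(n,y)\varphi(y)-Q(n,n)\varphi(n),\\
(U\nabla\varphi)(n)&=\sum_{y>n}\big(Q(n,y-1)-Q(n,y)\big)\varphi(y)
-Q(n,n)\varphi(n).
\end{align*}
The first operator is quasi-positive. So is the second, because for
$0\le n<y<M$,
\[
q(n,y+1)=\frac{\rho(y+1)}{\rho y+(1-\rho)m}\,q(n,y)\le q(n,y),
\]
where we used $m\ge\kappa-1=\rho/(1-\rho)$. The terms involving $v$ are as in
\eqref{eq:RD} and \eqref{eq:DR}, so (P2) holds.

Finally, for $0\le n<M$ we have $Q(n,n)=n/m$ and $v(n)\nu(n-1)=n\nu(n)/\tau$.
After conjugation by $\nu$, the off-diagonal entries of $\nabla R$ within the box
are thus $f\beta(y-n)$ and $n/\tau$. The diagonal entry is the negative of
\[
\frac{fn}{m}+\frac{\rho n+(1-\rho)m}{\tau}
=f+\frac n\tau+\frac1m\Big(f-\frac{m}{\kappa\tau}\Big)(n-m).
\]
This is (P3). Steps 2--4 of Section~\ref{sec:proof1} and the application of
Jensen's inequality now go through unchanged. The statement about rings follows
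as in Corollary~\ref{cor:ring}.
\end{proof}

\end{document}
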